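\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Rn}{\mathbb{R}^n}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\divg}{\operatorname{div}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\al}{\alpha_\lambda}

\title[A two-point proof of symmetry]{A two-point proof of symmetry for some quasi-linear equations in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dutta and Thizy that an entire eigenfunction of the $p$-Laplacian lying between two positive multiples of an exponential solution is itself such a multiple. Apart from standard interior regularity, it uses only the second derivative test for a function of two points.
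\end{abstract}

\maketitle

\section{Introduction}
This note deals with two uniqueness theorems of Dutta and Thizy \cite{DT} for quasi-linear elliptic equations, one posed in $\Rn$ and the other in $\Rn \setminus \{0\}$. Each says that a solution comparable to an explicit solution is a constant multiple of it. We prove both by the same direct argument. Throughout, $\Delta_p v := \divg(|\nabla v|^{p-2}\nabla v)$ and solutions are weak solutions of class $W^{1,p}_{\mathrm{loc}}$.

\subsection{The eigenfunction equation in $\Rn$}
Given $\lambda > 0$, $\xi \in \mathbb{S}^{n-1}$ and $0 < C_1 \le C_2$, set $\al := \left(\frac{\lambda}{p-1}\right)^{1/p}$ and consider the problem
\begin{align}\label{eig}
	\begin{split}
		& \Delta_p v = \lambda v^{p-1} \text{ in } \Rn, \\
		& C_1 e^{\al \langle x,\xi\rangle} \le v(x) \le C_2 e^{\al \langle x,\xi\rangle}.
	\end{split}
\end{align}
The following is the main result of \cite{DT}, where it is stated as Theorem-1.1 for $n \ge 2$ and $1<p<n$.

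\begin{theorem}\label{thm1}
	Let $n \ge 1$, $1 < p < \infty$ and $\lambda > 0$. If $v$ solves \eqref{eig}, then there is a constant $C>0$ such that $v(x) = Ce^{\al \langle x,\xi\rangle}$ in $\Rn$.
\end{theorem}

An analogue in hyperbolic space was obtained by Dutta and Sandeep \cite{DS} with moving planes. For general $p$, the only earlier proof of Theorem-\ref{thm1} known to us is the one in \cite{DT}. It starts from a global bound on $\nabla \log v$ and studies the supremum and infimum of $\partial_\nu \log v$ for $\nu$ in a hemisphere. A limit of translates, the Harnack inequality for the linearized equation and a connectedness argument show that each of these numbers is either $0$ or $\al\langle \nu,\xi\rangle$. This yields monotonicity and then $1$-dimensional symmetry. The resulting ordinary differential equation is integrated to exclude the value $0$, and the dichotomy is applied once more.

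From that proof we keep only the compactness of translates and the regularity of solutions away from their critical points. We need no linearized equation, no Harnack inequality or strong maximum principle, no connectedness argument and no reduction to one variable. In their place is a single comparison of two Hessians.

The technique of maximizing a function of two points with a concave penalty is classical, see Ishii and Lions \cite{IL}. It has been used with a small penalty to prove Liouville theorems by Biswas, Quaas and Topp \cite{BQT} for nonlocal equations, and by Bhakta, Biswas and Filippucci \cite[Theorem-3]{BBF} for bounded solutions of $(p,q)$-Laplace equations. Andrews and Xiong \cite{AX} derive gradient estimates from two-point functions, using translation invariance in the non-compact case. Taking the supremum over a compact, translation invariant family of solutions is a device familiar from Caffarelli, Garofalo and Seg\`ala \cite{CGS}. We borrow these ideas, but none of the results of these papers. Our observation is that for \eqref{eig} a small penalty forces the maximum to occur where the equation is non-degenerate, so that ordinary calculus finishes the proof.

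\subsection{The weighted equation with Hardy potential in $\Rn \setminus \{0\}$}
For $a, \mu, \gamma \in \R$ and $0 < C_1 \le C_2$, the second problem is
\begin{align}\label{hardy}
	\begin{split}
		& -\divg\left(|x|^{-ap}|\nabla u|^{p-2}\nabla u\right) = \mu |x|^{-(a+1)p}u^{p-1} \text{ in } \Rn \setminus \{0\}, \\
		& C_1 |x|^{-\gamma} \le u(x) \le C_2|x|^{-\gamma}.
	\end{split}
\end{align}
Replacing translations by dilations and rotations, we also recover \cite[Theorem-1.4]{DT}.

\begin{theorem}\label{thm2}
	Let $n \ge 2$, $1 < p < \infty$ and $a, \mu, \gamma \in \R$. If $u$ solves \eqref{hardy}, then there is a constant $C>0$ such that $u(x) = C|x|^{-\gamma}$ in $\Rn \setminus \{0\}$.
\end{theorem}

For earlier results with $a = 0$ see \cite{KV}, \cite{OSV} and \cite{EMSV}. The asymptotic statements \cite[Theorem-1.2, Corollary-1.3, Theorem-1.6]{DT} follow from the two theorems above by the blow-up arguments given there, which we do not repeat.

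\section{Main ideas and motivation for the proof of Theorem-\ref{thm1}}
The goal is to show that the bounded function $b := \log v - \al\langle x,\xi\rangle$ is constant. To this end we maximize
$$b(y) - b(x) - \varepsilon\log(1+|y-x|).$$
At a maximum with $x \ne y$, the gradients of $\log v$ at $x$ and $y$ coincide. They lie within $\varepsilon$ of $\al\xi$, so they do not vanish. The two Hessians are ordered, and they differ because the logarithm is strictly concave. This is incompatible with an elliptic equation that involves only the gradient and the Hessian, and $\log v$ solves such an equation.

We now state the two standard regularity facts that we use, both of which are also used in \cite{DT}. Let $\rho$ be a smooth positive function on an open set $\Omega \subset \Rn$ (for Theorem-\ref{thm1}, $\rho \equiv 1$). Let $f \in L^\infty_{\mathrm{loc}}(\Omega)$ and let $u$ be a locally bounded solution of
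\begin{align}\label{general}
	\divg\left(\rho|\nabla u|^{p-2}\nabla u\right) = f \text{ in } \Omega.
\end{align}
\begin{itemize}
	\item[(R1)] (\cite{DiBe}, \cite[Theorem-1]{Tol}) For balls $B' \Subset B \Subset \Omega$ we have $\|u\|_{C^{1,\theta}(B')} \le C$. Here $\theta \in (0,1)$ and $C$ depend only on $n, p, \rho, B', B$ and an upper bound for $|u| + |f|$ on $B$.
	\item[(R2)] If $f \in C^1(\Omega)$, then $u$ is of class $C^2$ in the open set $\{\nabla u \neq 0\}$.
\end{itemize}
The usual derivation of (R2) from (R1) and linear Schauder theory is recalled in the Appendix. Solutions of \eqref{eig} and \eqref{hardy} are positive and, by (R1), of class $C^1$. Hence the right hand sides of their equations are $C^1$ and (R2) applies.

Let $v$ solve \eqref{eig} and put $w := \log v$. Where $\nabla w \ne 0$ we have $\Delta_p v = v^{p-1}\left(\Delta_p w + (p-1)|\nabla w|^p\right)$ in the classical sense, and the equation becomes
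\begin{align}\label{logeq}
	\tr\left(A(\nabla w) \nabla^2 w\right) = \lambda|\nabla w|^{2-p} - (p-1)|\nabla w|^2,
\end{align}
where
$$A(q) := \mathrm{Id} + (p-2)\frac{q \otimes q}{|q|^2} \quad \text{for } q \neq 0.$$
Since $A(q) \ge \min\{1,p-1\}\,\mathrm{Id}$, every symmetric matrix $N$ satisfies
\begin{align}\label{trace}
	N \le 0 \ \text{ and } \ \tr(A(q)N) = 0 \quad \Longrightarrow \quad N = 0,
\end{align}
as one sees by computing the trace in an orthonormal basis of eigenvectors of $N$.

\section{Proof of the main results}
For $\varepsilon > 0$ and $t \ge 0$ we write $\phi(t) := \varepsilon\log(1+t)$. Then $\phi(0) = 0$, $0 < \phi' \le \varepsilon$, $\phi'' < 0$ and $\phi(t) \to \infty$ as $t \to \infty$.

\begin{proof}[Proof of Theorem-\ref{thm1}]
	Let $\B$ be the set of all functions $b = \log v - \al\langle \cdot,\xi\rangle$, where $v$ ranges over the solutions of \eqref{eig} with the given $\xi, C_1, C_2$. Fix $0 < \varepsilon < \al$ and define
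	$$\Phi(b,x,y) := b(y) - b(x) - \phi(|y-x|) \quad \text{for } b \in \B,\ x,y \in \Rn.$$

	\noindent\textbf{Step-I:} \emph{$\Phi$ attains its maximum.}
	The solutions of \eqref{eig} are locally uniformly bounded above and away from zero, and \eqref{eig} is preserved under $C^1_{\mathrm{loc}}$ limits. So $\B$ is compact in $C^1_{\mathrm{loc}}(\Rn)$ by (R1) and the Arzel\`a--Ascoli theorem. It is also translation invariant, because $b(\cdot + z)$ corresponds to the solution $e^{-\al\langle z,\xi\rangle}v(\cdot + z)$. It therefore suffices to maximize $\Phi(b,0,y)$. This continuous function of $(b,y)$ is at most $\log(C_2/C_1) - \phi(|y|)$, which tends to $-\infty$ as $|y| \to \infty$. Hence it has a maximum.

	\medskip
	\noindent\textbf{Step-II:} \emph{The maximum is $0$.}
	Let $(b,x,y)$ be a maximum point and suppose that $t := |y-x| > 0$. Put $\nu := (y-x)/t$ and $w := b + \al\langle \cdot,\xi\rangle$. Differentiating $\Phi$ in $x$ and in $y$ gives $\nabla b(x) = \nabla b(y) = \phi'(t)\nu$, so
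	$$\nabla w(x) = \nabla w(y) = \al\xi + \phi'(t)\nu =: q, \qquad |q| \ge \al - \varepsilon > 0.$$
	By (R2), $w$ is $C^2$ near $x$ and near $y$. Set
	$$N := \nabla^2 w(y) - \nabla^2 w(x) = \nabla^2 b(y) - \nabla^2 b(x).$$
	Subtracting \eqref{logeq} at $x$ from \eqref{logeq} at $y$ gives $\tr(A(q)N) = 0$. The function $z \mapsto \Phi(b,x+z,y+z)$ is maximal at $z = 0$, so $N \le 0$. Thus $N = 0$ by \eqref{trace}. On the other hand, for $|s| < t/2$ the function
	$$s \mapsto \Phi(b,x-s\nu,y+s\nu) = b(y+s\nu) - b(x-s\nu) - \phi(t+2s)$$
	is maximal at $s = 0$, so $\langle N\nu,\nu\rangle \le 4\phi''(t) < 0$. This contradiction shows that $x = y$, and the maximum is $0$.

	\medskip
	We have proved that $b(y) - b(x) \le \varepsilon\log(1+|y-x|)$ for all $b \in \B$ and all $x, y \in \Rn$. Letting $\varepsilon \to 0^+$ and exchanging $x$ and $y$, we find that every $b \in \B$ is constant.
\end{proof}

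For the second theorem we run the same argument along logarithmic spirals instead of straight lines.

\begin{proof}[Proof of Theorem-\ref{thm2}]
	If $u$ is a positive solution of the equation in \eqref{hardy}, then $w := \log u$ satisfies
	\begin{align}\label{logeq2}
		\tr\left(A(\nabla w)\nabla^2 w\right) = ap\frac{\langle x,\nabla w\rangle}{|x|^2} - \frac{\mu}{|x|^p}|\nabla w|^{2-p} - (p-1)|\nabla w|^2
	\end{align}
	wherever $\nabla w \ne 0$. Let $\B$ now be the set of all functions $b = \log u + \gamma\log|\cdot|$, where $u$ ranges over the solutions of \eqref{hardy} with the given constants.

	Fix $x_1, x_2 \in \Rn\setminus\{0\}$ and put $\kappa := \log(|x_2|/|x_1|)$. By rotating in a $2$-plane containing $x_1$ and $x_2$, we find a skew-symmetric matrix $S$ such that the one parameter group $g_t := e^{\kappa t}e^{tS}$ satisfies $g_1x_1 = x_2$. Take any $\varepsilon > 0$, with $\varepsilon < |\gamma\kappa|$ if $\gamma\kappa \ne 0$. Then $\phi'$ never takes the value $\gamma\kappa$. Define
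	$$\Psi(b,x,t) := b(g_tx) - b(x) - \phi(t) \quad \text{for } b \in \B,\ x \neq 0,\ t \ge 0.$$

	\noindent\textbf{Step-I:} \emph{$\Psi$ attains its maximum.}
	As before, (R1) shows that $\B$ is compact in $C^1_{\mathrm{loc}}(\Rn\setminus\{0\})$. If $r > 0$ and $O$ is orthogonal, then $r^\gamma u(rO\,\cdot)$ solves \eqref{hardy} whenever $u$ does, so $b(rO\,\cdot) \in \B$ for $b \in \B$. Since $\Psi(b,rx,t) = \Psi(b(r\,\cdot),x,t)$, we may restrict to $|x| = 1$. The bound $\Psi \le \log(C_2/C_1) - \phi(t)$ then gives a maximum.

	\medskip
	\noindent\textbf{Step-II:} \emph{The maximum is $0$.}
	Let $(b,x,t)$ be a maximum point and suppose that $t > 0$. Put $w := b - \gamma\log|\cdot|$ and $h(s) := b(g_sx)$. The function
	\begin{align}\label{spiral}
		(\sigma,\tau) \mapsto \Psi(b,g_\sigma x,\tau-\sigma) = h(\tau) - h(\sigma) - \phi(\tau-\sigma), \quad \sigma < \tau,
	\end{align}
	is maximal at $(0,t)$, so $h'(0) = \phi'(t)$. The derivative of $s \mapsto w(g_sx)$ at $0$ is therefore $\phi'(t) - \gamma\kappa \neq 0$, and so $q := \nabla w(x) \ne 0$.

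	The function $w \circ g_t$ is also the logarithm of a solution of the equation in \eqref{hardy}, and
	$$d := w \circ g_t - w = b \circ g_t - b - \gamma\kappa t$$
	is maximal at $x$. Hence $w \circ g_t$ and $w$ both have gradient $q$ at $x$, both are $C^2$ near $x$ by (R2), and $N := \nabla^2 d(x) \le 0$. Subtracting their equations \eqref{logeq2} at $x$ gives $\tr(A(q)N) = 0$, so $N = 0$ by \eqref{trace}.

	Thus the gradient and the Hessian of $d$ vanish at $x$. Differentiating $d(g_sx) = h(t+s) - h(s) - \gamma\kappa t$ twice at $s=0$, we get $h''(t) = h''(0)$. But the second derivative test for \eqref{spiral} along $(\sigma,\tau) = (-s,t+s)$ gives $h''(t) - h''(0) \le 4\phi''(t) < 0$. This contradiction shows that $t = 0$, and the maximum is $0$.

	\medskip
	In particular $b(x_2) - b(x_1) \le \varepsilon\log 2$ for every $b \in \B$. Letting $\varepsilon \to 0^+$ gives $b(x_2) \le b(x_1)$. As $x_1$ and $x_2$ were arbitrary, $b$ is constant.
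\end{proof}

\section{Appendix}
\subsection{Regularity away from the critical points}
For the reader's convenience we recall the standard argument behind (R2).

\begin{proof}[Proof of (R2)]
	Let $q_0 := \nabla u(x_0) \ne 0$ and $F(q) := |q|^{p-2}q$. On the convex set $Q := \{|q - q_0| \le |q_0|/2\}$ the matrix $DF(q) = |q|^{p-2}A(q)$ is smooth and uniformly positive definite. By (R1) there is a ball $B_{2r}(x_0) \Subset \Omega$ on which $u$ is $C^{1,\theta}$ and $\nabla u \in Q$. Fix a coordinate vector $e_j$, and for $0 < s < r$ write $\delta_s u := (u(\cdot + se_j) - u)/s$. By \eqref{general},
	$$\divg(M_s\nabla \delta_s u) = \delta_s f - \divg\big((\delta_s\rho)F(\nabla u)\big) \quad \text{weakly in } B_r(x_0),$$
	where
	$$M_s(x) := \rho(x+se_j)\int_0^1 DF\big((1-\tau)\nabla u(x) + \tau\nabla u(x+se_j)\big)\,d\tau.$$
	Uniformly in $s$, the matrices $M_s$ are elliptic, $M_s$ and $(\delta_s\rho)F(\nabla u)$ are bounded in $C^{0,\theta}$, and $\delta_s u$ and $\delta_s f$ are bounded.

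	The interior Schauder estimate \cite[Theorem-8.32]{GT} states that a $C^{1,\theta}$ weak solution of $\divg(M\nabla z) = g + \divg G$ in $B_r$ satisfies
	$$\|z\|_{C^{1,\theta}(B_{r/2})} \le C\left(\|z\|_{L^\infty(B_r)} + \|g\|_{L^\infty(B_r)} + \|G\|_{C^{0,\theta}(B_r)}\right),$$
	with $C$ depending only on $n, r, \theta$, the ellipticity constant of $M$ and its $C^{0,\theta}$ norm. So $\delta_s u$ is bounded in $C^{1,\theta}(B_{r/2}(x_0))$ independently of $s$. Letting $s \to 0^+$ gives $\partial_j u \in C^{1,\theta}(B_{r/2}(x_0))$ for each $j$.
\end{proof}

\end{document}
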